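\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\conv}{\operatorname{conv}}

\title{Dominant-Strategy Winner-Pays-Bid Mechanisms from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies winner-pays-bid mechanisms for agents who need not be in equilibrium. For every downward-closed environment with independent multi-parameter agents, we construct a family of such mechanisms in which each agent has one strategy that is optimal against every distribution of opposing bids. Polynomially many bid samples suffice to select and run a member whose welfare, or revenue when item values are independent, is close to the Bayesian optimum. The guarantee holds for arbitrary no-regret learners. For a fixed environment, loss $\epsilon$ takes $\tilde O(\epsilon^{-2})$ run-time samples, and for revenue against such learners no winner-pays-bid mechanism does better by more than logarithmic factors. With no run-time samples, every winner-pays-bid mechanism loses a constant fraction of the welfare, even with one item, two agents, and a known prior.
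\end{abstract}

\section{Introduction}

Many markets require winners to pay what they bid. The usual cost of this format is that a good bid depends on how everyone else bids. Guarantees of near-optimality therefore assume that the agents have reached a Bayes-Nash equilibrium, and so does the inference of values from bids. In online markets, however, bids come from learning algorithms. These promise low regret, which is much weaker than equilibrium.

\citet{HT19} initiated the design of non-truthful mechanisms from samples. Their mechanisms are selected using \emph{design-time} samples of past bids, and they consult \emph{run-time} samples of their own bid distribution when they execute. For single-parameter agents in a steady-state equilibrium, polynomially many samples of each kind give near-optimal welfare or revenue. That work leaves aside how agents would reach the equilibrium, how the run-time samples would be collected, and agents who want more than one thing. It also asks how many samples are really needed.

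We show that in downward-closed environments the equilibrium assumption can be dropped, and the restriction to single-parameter agents with it. Run-time samples allow a near-optimal winner-pays-bid mechanism to have \emph{dominant strategies}: an agent's best bid is a fixed function of her value, whatever distribution the other bids come from. We also show that run-time samples cannot be avoided once agents are only assumed to have low regret, and we determine how their number depends on the desired loss.

\paragraph{Problem Statement}
There are $n$ independent agents, each with values in $[0,1]$ for $m$ services, and a downward-closed constraint on which services can be provided together. This covers single-parameter downward-closed environments and multi-item auctions with additive or unit-demand bidders. An agent bids a price for each service and pays it if she receives that service. Given $\epsilon$ and $\delta$, we seek a family of mechanisms with the following properties.
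\begin{enumerate}[C1.]
\item Each mechanism uses polynomially many run-time samples and gives every agent a dominant strategy.
\item Polynomially many bid profiles from any mechanism in the family suffice to select a new one.
\item With probability $1-\delta$, the selected mechanism obtains at least $(1-\epsilon)\OPT-\epsilon$ under the dominant strategies. Under any other play, it loses in addition an amount that vanishes with the agents' average regret.
\end{enumerate}
Here $\OPT$ is the first-best welfare, or the best revenue of any Bayesian incentive compatible mechanism with unrestricted payment format. Dominance is an interim notion: the agent takes the expectation over her opponents' bids and the samples, which come from a common but arbitrary distribution.

\paragraph{Approach and Results.}
We prove the following.
\begin{itemize}
\item Conditions C1--C3 can be met for welfare with arbitrary distributions, and for revenue when all $nm$ values are independent. No regularity is needed, and $\tilde O(nm^2\epsilon^{-2})$ run-time samples suffice (Theorem~\ref{thm:main}).
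\item The design-time samples may themselves come from no-regret learners (Corollary~\ref{cor:loop}). If the learners change their strategies slowly, bids from recent rounds can serve as the run-time samples (Theorem~\ref{thm:window}).
\item With no run-time samples, every winner-pays-bid mechanism for a certain two-agent, single-item instance loses a constant fraction of the welfare to no-regret learners (Theorem~\ref{thm:lbwelfare}).
\item In a three-agent instance, revenue within $\epsilon$ of optimal against no-regret learners requires $\Omega(\epsilon^{-2}/\log\epsilon^{-1})$ run-time samples (Theorem~\ref{thm:lbrate}).
\end{itemize}
Both lower bounds allow the designer to know the prior, to use arbitrary messages, and to change the mechanism over time.

The construction rests on a property of the payment format. An agent who wins with probability $y(b)$ at bid $b$ maximizes $(v-b)\,y(b)$, and her best bid is unchanged if $y$ is multiplied by a constant. So we fix a rule $y$ for each agent at design time, and let her opponents affect only its scale. At run time the mechanism pools the real opposing bids with the sampled ones and computes the largest multiple of $y$ that the pool can supply. It then cancels service at random until exactly that multiple remains. The real opponents are a uniformly random member of the pool, so this correction is exact for any number of samples. Sampling error affects the scale, and hence performance, but never incentives.

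The results have limits. The mechanisms of \citet{HT19} also cover all-pay formats and constraints that are not downward closed, and ours do not. For all-pay formats, C1 and C3 are in fact incompatible (Section~\ref{sec:dominance}). We make no claims about computation, and the lower bound is tight in $\epsilon$ only.

\paragraph{Related Work}
The closest work is \citet{HT19}. For $m=1$ and additive loss $\epsilon$, they use $O(n^4\epsilon^{-3})$ run-time samples, and a number of design-time samples of degree $28$ in $n$ and $20$ in $\epsilon^{-1}$. In that setting we use $\tilde O(n^3\epsilon^{-2})$ run-time samples, with $\tilde O(n^4\epsilon^{-2})$ design-time samples for welfare and $\tilde O(n^{12}\epsilon^{-6})$ for revenue. The dashboard mechanisms of \citet{HJNZ19} publish a bid allocation rule and invert bids against it, an idea we reuse. They obtain approximate incentives for long-lived single-parameter agents by rebalancing payments across rounds. For multiple items, \citet{DFLSV22} obtain a constant fraction of the optimal revenue in equilibrium from non-truthful auctions with entry fees.

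Optimality against every distribution of opposing reports is the criterion behind strategy-proofness in the large \citep{AB19}. That notion is asymptotic, and the standard pay-as-bid auction fails it. Ex post dominance is more demanding, and it precludes the Bayesian optimal multi-item revenue even with unrestricted payments \citep{Yao17}.

For no-regret bidders, smoothness gives constant-factor welfare guarantees for standard auctions \citep{ST13,HST15}. \citet{DK15} study its limits for winner-pays-bid mechanisms, and \citet{FLN16} and \citet{Zha26} quantify bad coarse equilibria of the first-price auction. Convergence is known for particular algorithms in symmetric first-price auctions \citep{FGLMS21}. A seller can exploit particular algorithms \citep{BMSW18}, or steer learners by paying them \citep{ZFA24}. Our positive results make no payments to agents and, apart from Theorem~\ref{thm:window}, assume nothing about them except low regret.

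Several ingredients are borrowed. Exchangeability of a real agent with sampled ones underlies replica-surrogate matching \citep{HKM15}, which needs exponentially many samples in $m$. Cancelling service to meet a target probability is standard in rounding \citep[e.g.,][]{Ala14}. \citet{AGPV24} use strictly truthful randomized auctions to guide learners. Learning multi-item auctions from value samples is studied by \citet{GW21} and \citet{BCD20}; some independence across items is necessary for revenue \citep{DHN14}. Lemma~\ref{lem:continuity} is a version of the discounting argument of \citet{DW12}, \citet{RW15}, and \citet{COVZ21}. Lemma~\ref{lem:benchmark} uses the duality between coarse equilibria and smoothness \citep{NR10}.

\paragraph{Organization}
Section~\ref{sec:prelim} gives the model. Section~\ref{sec:smm} defines scaled-menu mechanisms and proves that they have dominant strategies. Section~\ref{sec:perf} bounds their performance in terms of regret, and Section~\ref{sec:design} selects one from bid data. Section~\ref{sec:lb} gives the lower bounds.

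\section{Preliminaries}\label{sec:prelim}

Let $Q=[0,1]^m$. Agent $i$ has a value vector $v_i\in Q$ drawn from $F_i$, independently of the other agents, and $F=F_1\times\dots\times F_n$. The set of feasible allocations $\X\subseteq\{0,1\}^{nm}$ is downward closed and contains every unit vector. The utility of agent $i$ is $v_i\cdot x_i$ minus her payment. In a \emph{winner-pays-bid} mechanism she bids $b_i\in Q$ and pays $b_i\cdot x_i$. We identify a random allocation with its expectation in $\conv\X$.

The objective is either welfare or revenue. For welfare, $\OPT=\E[\max_{x\in\X}v\cdot x]$. For revenue, $\OPT=\OPT(F)$ is the supremum over mechanisms that are Bayesian incentive compatible (BIC) and interim individually rational, with nonnegative payments. These constraints need only hold among a set of types of full measure.

We write $W_1$ for the Wasserstein distance under the $\ell_1$ norm. Lipschitz constants also refer to this norm. The optimal revenue is continuous in the following sense, proved in Appendix~\ref{app:continuity}.

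\begin{lemma}\label{lem:continuity}
Let $F$ and $D$ be independent across agents, with $\sum_iW_1(F_i,D_i)\le\gamma$. For every $\eta\in(0,1)$, the optimal revenues satisfy $\OPT(D)\ge(1-\eta)\OPT(F)-2\gamma/\eta$.
\end{lemma}

\paragraph{Run-time Samples}
A strategy $s_i$ maps each value to a distribution over bids. An \emph{execution} under a strategy profile $s$ draws value profiles $v^0,\dots,v^T$ independently from $F$, and bid profiles $b^0,\dots,b^T$ from them according to $s$. Profile $0$ is the real one, and the other $T$ are the run-time samples. For instance, they may come from other auctions in the same batch.

Let $\Obj(s)$ be the expected objective. Let $u_i(f;s)$ be agent $i$'s expected utility when her real bid follows $f$ and everything else follows $s$. The stationary equilibria of \citet{HT19} are the profiles in which each $s_i$ maximizes $u_i(\cdot\,;s)$. A strategy is \emph{dominant} if it maximizes $u_i(\cdot\,;s)$ for \emph{every} $s$.

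\paragraph{No-regret Agents}
In each round $h=1,\dots,H$ the agents choose a profile $s^h$, and a fresh execution takes place. The choice may depend arbitrarily on the past and on randomness that they share. The regret of agent $i$ is
\[
\Reg_i(H)=\sup_f\sum_{h=1}^H\big[u_i(f;s^h)-u_i(s_i^h;s^h)\big],
\]
where the $h$th term refers to the mechanism used in round $h$.

\section{Scaled-Menu Mechanisms}\label{sec:smm}

A mechanism in our family is parameterized by a plan. The plan contains an allocation algorithm and, for each agent, a truthful menu that predicts what the algorithm will give her.

\begin{definition}
A \emph{plan} with Lipschitz constant $\Lambda\ge1$ consists of a map $x:Q^n\to\conv\X$ and, for each agent $i$, maps $y_i:Q\to[0,1]^m$ and $U_i:Q\to\mathbb R$. Every coordinate of $x$ and of $y_i$ is $\Lambda$-Lipschitz, $U_i(0)=0$, and
\begin{equation}\label{eq:subgradient}
U_i(t')\ge U_i(t)+y_i(t)\cdot(t'-t)\qquad\text{for all }t,t'\in Q.
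\end{equation}
The \emph{price} of the lottery $y_i(t)$ is $p_i(t)=t\cdot y_i(t)-U_i(t)$.
\end{definition}

By \eqref{eq:subgradient}, $U_i$ is $1$-Lipschitz, and both $U_i$ and $p_i$ take values in $[0,m]$. It follows that $p_i$ is Lipschitz with constant $2+m\Lambda\le3m\Lambda$.

Fix a slack $\alpha\in(0,1/4]$ and let $\rho=\alpha/(nm)$. We pad the algorithm by providing a uniformly random single service with probability $\alpha$:
\[
\tilde x_{ij}(t)=(1-\alpha)\,x_{ij}(t)+\rho .
\]
We also shrink the menus and make them strictly truthful:
\[
\tilde U_i(t)=(1-2\alpha)U_i(t)+\tfrac\rho8\|t\|_2^2,\qquad
\tilde y_i(t)=(1-2\alpha)y_i(t)+\tfrac\rho4t,\qquad
\tilde p_i(t)=t\cdot\tilde y_i(t)-\tilde U_i(t).
\]
Then $\tilde y_i(t)\in[0,1]^m$ and $\tilde p_i(t)=(1-2\alpha)p_i(t)+\frac\rho8\|t\|_2^2$. From \eqref{eq:subgradient},
\begin{equation}\label{eq:strict}
v\cdot\tilde y_i(t)-\tilde p_i(t)\le\tilde U_i(v)-\tfrac\rho8\|v-t\|_2^2\qquad\text{for all }v,t\in Q.
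\end{equation}

To put the menu in winner-pays-bid form, shade all values by a common factor. Let $\beta_i(0)=0$ and
\[
\beta_i(t)=\frac{\tilde p_i(t)}{t\cdot\tilde y_i(t)}\;t\qquad\text{for }t\ne0 .
\]

\begin{lemma}\label{lem:bids}
The map $\beta_i$ is continuous and injective. It satisfies $\beta_i(t)\le t$ and $\beta_i(t)\cdot\tilde y_i(t)=\tilde p_i(t)$.
\end{lemma}

\begin{proof}
For $t\neq0$ both $\tilde U_i(t)$ and $\tilde p_i(t)$ are positive, so the shading factor lies in $(0,1)$. This gives everything but injectivity. Suppose $\beta_i(t)=\beta_i(t')=b$ with $t\ne t'$. Then $b\neq 0$, and $t-b$ and $t'-b$ are positive multiples of $b$. By \eqref{eq:strict}, $(t-b)\cdot\tilde y_i(t)>(t-b)\cdot\tilde y_i(t')$, so $b\cdot\tilde y_i(t)>b\cdot\tilde y_i(t')$. Exchanging $t$ and $t'$ gives the opposite inequality, a contradiction.
\end{proof}

The \emph{report} encoded by a bid $b$ is $\tau_i(b)=\beta_i^{-1}(b)$ if $b$ is in the range of $\beta_i$, and $\tau_i(b)=0$ otherwise. Since $\tilde p_i(0)=0$, every bid satisfies
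\begin{equation}\label{eq:covers}
b\cdot\tilde y_i(\tau_i(b))\ge\tilde p_i(\tau_i(b)).
\end{equation}

\begin{definition}\label{def:smm}
The \emph{scaled-menu mechanism} for a plan and a slack $\alpha$ runs as follows on real bids $b^0$ and samples $b^1,\dots,b^T$.
\begin{enumerate}[1.]
\item Decode the reports $t_i^k=\tau_i(b_i^k)$.
\item For each agent $i$:
\begin{enumerate}[(a)]
\item form her \emph{supply} $S_i(t)=\frac1{T+1}\sum_{k=0}^T\tilde x_i(t,t_{-i}^k)$, a function of $t\in Q$;
\item let her \emph{scale} $c_i$ be the largest $c\in[0,1]$ with $c\,\tilde y_i(t)\le S_i(t)$ for all $t\in Q$.
\end{enumerate}
\item Draw a feasible allocation with expectation $\tilde x(t^0)$. If it gives service $j$ to agent $i$, keep that service with probability $c_i\,\tilde y_{ij}(t_i^0)/S_{ij}(t_i^0)$, and cancel it otherwise.
\item Charge each agent her bid for the services she receives.
\end{enumerate}
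\end{definition}

The ratio in Step 3 is a probability by the choice of $c_i$, and the outcome is feasible by downward closure. Since $S_{ij}\ge\rho$ and $\tilde y_{ij}\le1$, we always have $c_i\ge\rho$.

\subsection{Dominant Strategies in Scaled-Menu Mechanisms}\label{sec:dominance}

\begin{theorem}\label{thm:dominant}
Fix any plan, any $T\ge0$, and an agent $i$. Let $b_{-i}^0,\dots,b_{-i}^T$ be i.i.d.\ from any distribution over profiles of opposing bids. Then agent $i$'s expected allocation from a bid $b$ is $\bar c_i\,\tilde y_i(\tau_i(b))$, where $\bar c_i=\E[c_i]\ge\rho$ does not depend on $b$. If her value is $v$, bidding $\beta_i(v)$ instead of $b$ raises her expected utility by at least
\[
\tfrac{\rho^2}8\,\|v-\tau_i(b)\|_2^2 .
\]
In particular, $\beta_i$ is dominant, and every best response encodes the true value.
\end{theorem}

\begin{proof}
Let $t=\tau_i(b)$. The function $S_i$ and the number $c_i$ do not depend on agent $i$'s bids, and they are symmetric in the $T+1$ opposing profiles. Hence $\E[\tilde x_{ij}(t,t_{-i}^k)\,c_i/S_{ij}(t)]$ is the same for every $k$. Averaging over $k$ cancels the denominator and shows that this expectation is $\bar c_i$. The probability of receiving service $j$ is the case $k=0$ multiplied by $\tilde y_{ij}(t)$, which is $\bar c_i\,\tilde y_{ij}(t)$.

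The utility of bid $b$ is therefore $\bar c_i\,(v-b)\cdot\tilde y_i(t)$. By \eqref{eq:covers} and \eqref{eq:strict}, this is at most $\bar c_i\big(\tilde U_i(v)-\frac\rho8\|v-t\|_2^2\big)$. By Lemma~\ref{lem:bids}, the bid $\beta_i(v)$ earns exactly $\bar c_i\,\tilde U_i(v)$.
\end{proof}

The proof does not need the plan to be correct about $F$, and it allows the opponents to correlate their bids. An agent's own sampled bids never affect her allocation, so a bidder who takes part in every auction of a batch gains nothing by manipulating them.

No such theorem holds for near-optimal all-pay mechanisms. Consider one item and $n$ agents, each with value $1$ with probability $1/n$ and value $0$ otherwise. Dominant strategies must remain optimal when all other bids, real and sampled, are those of value $1$. In that case the winning probabilities sum to at most $1$. Since bidding $0$ is available, the expected bids of value $1$ also sum to at most $1$. Agents of value $0$ bid $0$. The revenue is thus at most $1/n$, while $\OPT\ge1-1/e$.

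\section{Performance of Scaled-Menu Mechanisms}\label{sec:perf}

We next show that a mechanism delivers what its plan promises, provided that the plan is accurate and the agents have low regret. Write $\bar y_i(t)=\E_{v_{-i}\sim F_{-i}}[x_i(t,v_{-i})]$ for the true interim rule of the plan's algorithm.

\begin{definition}
A plan is \emph{accurate} if $y_{ij}(t)\le\bar y_{ij}(t)+\rho/4$ for all $i$, $j$, and $t$. Its \emph{value} $\Val$ is $\sum_i\E[v_i\cdot y_i(v_i)]$ for welfare and $\sum_i\E[p_i(v_i)]$ for revenue.
\end{definition}

Throughout the section we assume that the plan is accurate and that
\begin{equation}\label{eq:T}
T\ge\frac2{\alpha\rho}\Big(m\ln\frac{5m\Lambda}\rho+\ln\frac m\alpha\Big).
\end{equation}
Let $L=6n^2m^{3/2}\Lambda/\rho^2$.

\begin{theorem}\label{thm:perf}
If $\E[\Reg_i(H)]\le rH$ for every agent $i$, then
\[
\E\Big[\frac1H\sum_{h=1}^H\Obj(s^h)\Big]\ge(1-3\alpha)\Val-L\sqrt r .
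\]
\end{theorem}

The proof goes through the \emph{distortion} $\Delta(s)=\sum_i\E\|t_i^0-v_i^0\|_1$ of a profile $s$. Section~\ref{sec:scale} shows that the scales are near $1$ when the distortion is small. Section~\ref{sec:regret} bounds the distortion by the regret.

\subsection{Loss from Scaling}\label{sec:scale}

\begin{lemma}\label{lem:scale}
Under any profile $s$, each agent has $\bar c_i\ge1-\alpha-\Lambda\Delta(s)/\rho$.
\end{lemma}

\begin{proof}
Let $\hat x_{ij}(t)=\frac1{T+1}\sum_kx_{ij}(t,v_{-i}^k)$, computed from the true values. Choose a grid of at most $(5m\Lambda/\rho)^m$ points within $\ell_1$ distance $\rho/(8\Lambda)$ of every point of $Q$. Fix a grid point $t$ and a service $j$, and let $\mu=\bar y_{ij}(t)$. If $\mu>0$, the Chernoff bound for the lower tail gives
\[
\Pr\big[\hat x_{ij}(t)<\mu-(\alpha\mu+\rho/4)\big]\le\exp\Big(-\frac{T(\alpha\mu+\rho/4)^2}{2\mu}\Big)\le e^{-T\alpha\rho/2},
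\]
and if $\mu=0$ the event is impossible. By \eqref{eq:T}, with probability at least $1-\alpha$ this event occurs for no grid point and no service. In that case the Lipschitz property gives $\hat x_{ij}(t)\ge(1-\alpha)\bar y_{ij}(t)-\rho/2$ on all of $Q$. By accuracy,
\[
(1-\alpha)\hat x_{ij}(t)+\rho\ \ge\ (1-2\alpha)\bar y_{ij}(t)+\tfrac\rho2\ \ge\ (1-2\alpha)y_{ij}(t)+\tfrac\rho4\ \ge\ \tilde y_{ij}(t).
\]
The left side is the supply that truthful reports would produce. The actual supply differs from it by at most $\Lambda d$, where $d=\frac1{T+1}\sum_k\|t^k-v^k\|_1$. Since $S_{ij}\ge\rho$, we get $\tilde y_{ij}\le(1+\Lambda d/\rho)S_{ij}$, and so $c_i\ge1-\Lambda d/\rho$. The lemma follows because $\E[d]=\Delta(s)$.
\end{proof}

\begin{lemma}\label{lem:obj}
Under any profile $s$, $\Obj(s)\ge(1-3\alpha)\Val-2nm\Lambda\Delta(s)/\rho$.
\end{lemma}

\begin{proof}
Let $\lambda_i=(1-2\alpha)\bar c_i$. By Lemma~\ref{lem:scale}, $1\ge\lambda_i\ge1-3\alpha-\Lambda\Delta(s)/\rho$. Agent $i$'s real value and bid are independent of all opposing bids. By Theorem~\ref{thm:dominant} and \eqref{eq:covers}, she contributes at least $\lambda_i\E[v_i^0\cdot y_i(t_i^0)]$ to welfare and at least $\lambda_i\E[p_i(t_i^0)]$ to revenue. Replacing $t_i^0$ by $v_i^0$ changes either expectation by at most $3m\Lambda\E\|t_i^0-v_i^0\|_1$. Each agent's term in $\Val$ lies in $[0,m]$. Summing over agents gives
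\[
\Obj(s)\ge(1-3\alpha)\Val-nm\Lambda\Delta(s)/\rho-3m\Lambda\Delta(s),
\]
and $3\le n/\rho$.
\end{proof}

\subsection{Propagation of Regret}\label{sec:regret}

Let $g_i(s)=u_i(\beta_i;s)-u_i(s_i;s)\ge0$ be agent $i$'s gain from switching to her dominant strategy. By Theorem~\ref{thm:dominant} and the Cauchy-Schwarz inequality, $g_i(s)\ge\frac{\rho^2}{8m}(\E\|t_i^0-v_i^0\|_1)^2$. Hence, for any plan, accurate or not,
\begin{equation}\label{eq:distortion}
\Delta(s)\le\frac{3\sqrt m}\rho\sum_i\sqrt{g_i(s)} .
\end{equation}
Together with Lemma~\ref{lem:obj}, this gives
\begin{equation}\label{eq:pointwise}
\Obj(s)\ge(1-3\alpha)\Val-\frac Ln\sum_i\sqrt{g_i(s)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
We have $\sum_hg_i(s^h)\le\Reg_i(H)$. Average \eqref{eq:pointwise} over rounds, take expectations, and use the concavity of the square root.
\end{proof}

\subsection{Samples from Earlier Rounds}

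Suppose now that batching is impossible, and each round draws only one profile. The \emph{windowed} mechanism serves nobody in the first $T$ rounds, and afterwards uses the bids of the previous $T$ rounds as its samples. Say that the agents are \emph{$\kappa$-slow} if the bid distributions $s_i^h(v)$ and $s_i^{h+1}(v)$ are always within total variation distance $\kappa$. For example, exponential weights with a step size of order $H^{-1/2}$ has $\kappa$ of the same order.

\begin{theorem}\label{thm:window}
Let the agents be $\kappa$-slow. Suppose that each agent $i$ would gain at most $rH$ in expectation by replacing her bid with $\beta_i(v_i)$ in all $H\ge T$ rounds, holding the other agents' bids fixed. Then the expected average objective of the windowed mechanism is at least
\[
(1-3\alpha)\Val-L\sqrt{r+4nm\kappa T^2}-nm\big(n\kappa T^2+T/H\big).
\]
\end{theorem}

\begin{proof}
Fix $h>T$ and condition on everything up to the choice of $s^{h-T}$. Whatever happens in between, the values and bids of round $h-T+k$ have a conditional law within total variation $nk\kappa$ of the law generated by $s^{h-T}$. So rounds $h-T,\dots,h$ are jointly within total variation $n\kappa T^2$ of an execution under $s^{h-T}$, with round $h$ as the real profile.

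The objective in round $h$ lies in $[0,nm]$, and an agent's gain from switching lies in $[-2m,2m]$. Their expectations therefore differ from $\Obj(s^{h-T})$ and $g_i(s^{h-T})$ by at most $n^2m\kappa T^2$ and $4nm\kappa T^2$. In particular, $\sum_{h>T}\E[g_i(s^{h-T})]\le(r+4nm\kappa T^2)H$. Now sum \eqref{eq:pointwise} over $s^1,\dots,s^{H-T}$ as before. The first $T$ rounds cost at most $nm$ each.
\end{proof}

\section{Reduction from Sample Complexity to Plan Estimation}\label{sec:design}

It remains to find an accurate plan of near-optimal value. Decoding past bids gives estimates $\hat v^1,\dots,\hat v^N$ of independent draws $v^1,\dots,v^N$ from $F$. The estimates are exact under dominant strategies, but we allow small errors so that the data can come from learners. Call the data \emph{close} if
\[
\frac1N\sum_k\|\hat v^k-v^k\|_1\le\zeta:=\frac{\alpha\rho^2}{16}.
\]

\begin{theorem}\label{thm:plan}
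There is a map from data to plans with Lipschitz constant $\Lambda=1/(\alpha\rho)$ such that, with probability $1-\delta$ over $v^1,\dots,v^N$, all close data yield an accurate plan with $\Val\ge(1-\alpha)\OPT-6\alpha$. It suffices to take
\begin{itemize}
\item $N=O\big((nm/\alpha)^2\,(m\log(nm/\alpha)+\log(1/\delta))\big)$ for welfare;
\item $N=O\big((nm/\alpha)^6\log(2nm/\delta)\big)$ for revenue, if all $nm$ values are independent.
\end{itemize}
\end{theorem}

Both constructions smooth an algorithm by perturbing its input. Let $\sigma=\alpha\rho=1/\Lambda$, so that $nm\sigma=\alpha^2$. For a vector or profile $t$, let $\omega(t)=(1-\sigma)t+\sigma\xi$, where $\xi$ has independent coordinates uniform on $[0,1]$. Then $\omega(t)$ is uniform on a cube of side $\sigma$, and moving one coordinate of $t$ by $d$ changes its law by at most $d/\sigma$ in total variation. So $t\mapsto\E[\psi(\omega(t))]$ is $\Lambda$-Lipschitz for every measurable $\psi$ with values in $[0,1]$.

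\subsection{Plans for Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:plan} for welfare]
Let $x^*(w)$ maximize $w\cdot z$ over $z\in\X$. Set $x(t)=\E[x^*(\omega(t))]$ and $V(t)=\E[\max_{z\in\X}\omega(t)\cdot z]$. Then $(1-\sigma)x(t)$ is a subgradient of $V$ at $t$. Thus
\[
y_i(t)=\frac1N\sum_kx_i(t,\hat v_{-i}^k),\qquad
U_i(t)=\frac1{(1-\sigma)N}\sum_k\big[V(t,\hat v_{-i}^k)-V(0,\hat v_{-i}^k)\big]
\]
satisfy \eqref{eq:subgradient}, and they define a plan.

Replacing $\hat v^k$ by $v^k$ changes $y_{ij}$ by at most $\Lambda\zeta=\rho/16$. Take a grid of at most $(9m\Lambda/\rho)^m$ points within distance $\rho/(16\Lambda)$ of every point of $Q$. By Hoeffding's inequality and the union bound, with probability $1-\delta$ every average $\frac1N\sum_kx_{ij}(t,v^k_{-i})$ is within $\rho/16$ of $\bar y_{ij}(t)$ on the grid. Leaving the grid adds at most $\rho/8$. Hence $|y_{ij}-\bar y_{ij}|\le\rho/4$ everywhere, and the plan is accurate.

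Since $\|\omega(v)-v\|_1\le\alpha^2$, we have $v\cdot x^*(\omega(v))\ge v\cdot x^*(v)-\alpha^2$. Therefore $\Val\ge\E[v\cdot x(v)]-nm\rho/4\ge\OPT-\alpha$.
\end{proof}

\subsection{Plans for Revenue}

For revenue we optimize over the distribution of the \emph{perturbed} values. Averaging the resulting interim utilities over the perturbation keeps them convex, so the averaged menus are truthful for the unperturbed values.

\begin{proof}[Proof of Theorem~\ref{thm:plan} for revenue]
Round the data down to multiples of $1/N$. Let $\hat F_{ij}$ be the empirical distribution of coordinate $(i,j)$, mixed with weight $1/N$ with the uniform distribution on $[0,1]$. Let $\hat F$ be the product of these distributions.

The Dvoretzky-Kiefer-Wolfowitz inequality \citep{Mas90} says that the empirical distribution function of $N$ draws has uniform error more than $e$ with probability at most $2\exp(-2Ne^2)$. On $[0,1]$, this error bounds the distance $W_1$. So with probability $1-\delta$, all close data satisfy
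\[
\gamma:=\sum_{i,j}W_1(F_{ij},\hat F_{ij})\le nm\Big(\sqrt{\tfrac{\ln(2nm/\delta)}{2N}}+\tfrac2N\Big)+\zeta\le\frac{\sigma\rho}4 .
\]
Because $F$ and $\hat F$ are both products over coordinates, $\sum_iW_1(F_i,\hat F_i)\le\gamma$.

Let $D$ be the law of $\omega(\hat v)$ for $\hat v\sim\hat F$. Each $D_i$ has a density that is positive almost everywhere on $Q$. Choose a BIC and individually rational mechanism $M$ for $D$ with revenue at least $\OPT(D)-\alpha$. Let $x^M$ be its allocation rule, $(y_i^M,p_i^M)$ its interim rules, and $A_i$ the full-measure set of types on which its constraints hold. Define
\[
V_i(w)=\max\Big\{0,\ \sup_{w'\in A_i}\big(w\cdot y_i^M(w')-p_i^M(w')\big)\Big\}.
\]
For $w\in A_i$ we have $V_i(w)=w\cdot y_i^M(w)-p_i^M(w)$, so $y_i^M(w)$ is a subgradient of $V_i$ at $w$. For every $t$, the point $\omega(t)$ lies in $A_i$ almost surely. Hence
\[
x(t)=\E[x^M(\omega(t))],\qquad y_i(t)=\E[y_i^M(\omega(t))],\qquad U_i(t)=\frac{\E[V_i(\omega(t))]-\E[V_i(\omega(0))]}{1-\sigma}
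\]
satisfy \eqref{eq:subgradient}, and they define a plan. Moreover, $y_i(t)=\E_{\hat v_{-i}\sim\hat F_{-i}}[x_i(t,\hat v_{-i})]$. Thus $|y_{ij}-\bar y_{ij}|\le\Lambda\gamma\le\rho/4$, and the plan is accurate.

To bound its value, substitute $(1-\sigma)t=\omega(t)-\sigma\xi$ and use $p_i,V_i\ge0$:
\[
p_i(t)\ge(1-\sigma)p_i(t)\ge\E\big[(\omega(t)-\sigma\xi)\cdot y_i^M(\omega(t))-V_i(\omega(t))\big]\ge\E[p_i^M(\omega(t))]-m\sigma .
\]
So $\sum_i\E_{\hat F_i}[p_i]\ge\OPT(D)-\alpha-\alpha^2$. Passing from $\hat F$ to $F$ costs at most $3m\Lambda\gamma\le3\alpha/4$. Finally, $\sum_iW_1(F_i,D_i)\le\gamma+\alpha^2\le2\alpha^2$. Lemma~\ref{lem:continuity} with $\eta=\alpha$ gives $\OPT(D)\ge(1-\alpha)\OPT(F)-4\alpha$. The three bounds together give $\Val\ge(1-\alpha)\OPT-6\alpha$.
\end{proof}

\subsection{Sample Complexity without Equilibrium}

Our family consists of the scaled-menu mechanisms with $\alpha=\epsilon/8$, $\Lambda=1/(\alpha\rho)$, and the least $T$ that satisfies \eqref{eq:T}.

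\begin{theorem}\label{thm:main}
In every downward-closed environment and for all $\epsilon,\delta\in(0,1)$, this family satisfies C1--C3 for welfare. It satisfies them for revenue when all $nm$ values are independent. It uses
\[
T=O\big(nm^2\epsilon^{-2}\log(2nm/\epsilon)\big)
\]
run-time samples, and $N$ design-time profiles of dominant-strategy bids, with $N$ as in Theorem~\ref{thm:plan}. With probability $1-\delta$, the selected mechanism has expected average objective at least
\[
(1-\epsilon)\OPT-\epsilon-O\big(n^5m^{9/2}\epsilon^{-4}\sqrt r\big)
\]
whenever every agent has $\E[\Reg_i(H)]\le rH$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dominant} gives C1. By Lemma~\ref{lem:bids}, dominant-strategy bids from any mechanism in the family decode to exact values, so Theorem~\ref{thm:plan} applies. With probability $1-\delta$ it gives an accurate plan with
\begin{equation}\label{eq:final}
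(1-3\alpha)\Val\ge(1-4\alpha)\OPT-6\alpha=(1-\tfrac\epsilon2)\OPT-\tfrac34\epsilon .
\end{equation}
Now apply Theorem~\ref{thm:perf}, with $L=6n^5m^{9/2}\alpha^{-4}$.
\end{proof}

The designer can also start with no data and face learners from the first round.

\begin{corollary}\label{cor:loop}
In the setting of Theorem~\ref{thm:main}, suppose that the agents guarantee $\E[\Reg_i(h)]\le R(h)$ for all $h$, where $R(h)=o(h)$ is known. There is a policy that runs only two mechanisms from the family, and whose expected average objective over $H$ rounds is at least $(1-\epsilon)\OPT-\epsilon-o(1)$ as $H\to\infty$.
\end{corollary}

\begin{proof}
Let $\delta=\epsilon/16$. Choose $N$ large enough for Theorem~\ref{thm:plan}, and so that $3n\sqrt{mR(N)/N}\le\delta\zeta\rho$. For $N$ rounds, run the mechanism whose plan is identically zero, and decode its real bids. By \eqref{eq:distortion} and Markov's inequality, the data are close with probability at least $1-\delta$. Run the mechanism selected from these data in all later rounds. With probability at least $1-2\delta$, its plan is accurate and satisfies \eqref{eq:final}.

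Let $\beta_i$ and $g_i$ refer to the selected mechanism. In each of the first $N$ rounds, $\beta_i$ would have earned at least $0$, because $\beta_i(v)\le v$, and the agent earned at most $m$. So $\sum_{h>N}g_i(s^h)\le\Reg_i(H)+mN$, which is $o(H)$ in expectation. The objective is never negative. Hence \eqref{eq:pointwise} bounds its expected average below by $(1-2\delta)\big((1-\frac\epsilon2)\OPT-\frac34\epsilon\big)-o(1)$, which implies the claim.
\end{proof}

\section{Necessity of Run-time Samples}\label{sec:lb}

This section takes $m=1$ and allows a much larger class of mechanisms. Each agent has an arbitrary set of messages. Each message carries a nonnegative price, which she pays if she is served, and some message has price zero. The allocation is an arbitrary randomized function of the real and sampled messages, and it may be designed with full knowledge of $F$. Our instances have finitely many integer values; dividing by $100$ puts them in $[0,1]$.

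Fix a finite set $B$ of messages that includes one of price zero for each agent. A \emph{$B$-equilibrium} is a distribution over strategy profiles that use only messages in $B$, such that no type gains in expectation by always sending one fixed message of $B$. If $B$ contains all messages, this is a coarse correlated equilibrium among the types.

Agents who draw $s^h$ from a $B$-equilibrium in each round have expected regret $O(\sqrt H)$ against all strategies with messages in $B$, by Azuma's inequality. The same holds if the designer announces a new allocation rule in each round, since they can draw from a $B$-equilibrium of the announced rule. The lower bounds thus apply to adaptive designers as well.

\begin{theorem}\label{thm:lbwelfare}
There are an $\epsilon>0$ and an instance with one item and two independent agents with the following property. For every winner-pays-bid mechanism with no run-time samples and every $B$, some $B$-equilibrium has welfare at most $\OPT-\epsilon$.
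\end{theorem}

\begin{theorem}\label{thm:lbrate}
There are constants $c,\epsilon_0>0$ and a downward-closed instance with three independent agents with the following property. Let $\epsilon<\epsilon_0$ and $T+1\le c/(\epsilon^2\ln(1/\epsilon))$. For every winner-pays-bid mechanism with $T$ run-time samples and every $B$, some $B$-equilibrium has revenue at most $\OPT-\epsilon$.
\end{theorem}

By contrast, if $B$ contains the finitely many bids $\beta_i(v)$ of a scaled-menu mechanism, then \eqref{eq:pointwise} makes every $B$-equilibrium near-optimal. For a fixed number of agents and services, at least three agents, the worst-case run-time sample complexity of revenue maximization against no-regret agents is therefore $\tilde\Theta(\epsilon^{-2})$.

\subsection{Reduction to a Single Benchmark}

Both proofs begin by removing the arbitrary messages. Call a profile $f$ \emph{safe} if no type ever sends a message whose price exceeds her value. Call a profile $s$ \emph{$f$-stable} if, when everything else follows $s$, no type $(i,v)$ gains by replacing $s_i(v)$ with $f_i(v)$. All profiles below use only messages in $B$.

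\begin{lemma}\label{lem:benchmark}
Suppose that for every safe $f$ there is an $f$-stable $s$ with $\Obj(s)\le W$. Then some $B$-equilibrium has expected objective at most $W$.
\end{lemma}

\begin{proof}
Map each profile $s$ to the vector that lists $\Obj(s)-W$ and the gain of every type $(i,v)$ from switching to every message $b\in B$. This map is continuous on a compact set, so the convex hull of its image is compact. If the conclusion fails, the hull misses the nonpositive orthant. By separation, there are weights $\lambda_0,\lambda_{ivb}\ge0$ under which the weighted sum of the coordinates is positive for every $s$.

Let $f_i(v)$ send $b$ with probability proportional to $\lambda_{ivb}$. If these weights all vanish, let it send a message of price zero. Then replace each message whose price exceeds $v$ by one of price zero. This makes $f$ safe, and it can only increase each type's gain from switching to $f$. For an $f$-stable $s$ with $\Obj(s)\le W$, the weighted sum is then at most zero, a contradiction.
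\end{proof}

Given a safe $f$, we say that agent $i$ uses \emph{label} $\ell$ if she draws her message from $f_i(\ell)$. The mean price $\bar b_{i,\ell}$ of this label lies in $[0,\ell]$. A type who uses her own label gains nothing by switching to $f$, so stability only has to be checked for the types who do not.

\subsection{A Single Item without Samples}

\begin{proof}[Proof of Theorem~\ref{thm:lbwelfare}]
Agent 1 has value $0$, $2$, $98$, or $100$, with probabilities $\frac1{16},\frac1{16},\frac38,\frac12$. Agent 2 has value $1$, $97$, or $99$, with probabilities $\frac18,\frac18,\frac34$. Let $\epsilon$ be small and fix a safe $f$. By Lemma~\ref{lem:benchmark}, it suffices to find an $f$-stable profile with welfare at most $\OPT-\epsilon$.

The profile $f$ is itself $f$-stable, so we may assume that its welfare exceeds $\OPT-\epsilon$. Each value profile has probability at least $1/128$, and each misallocation costs at least $1$. So for every pair of labels, the higher one wins except with probability $O(\epsilon)$. With no samples, this remains true however often the labels are used. The utility of label $\ell$ to agent $i$ with value $v$ is therefore
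\[
(v-\bar b_{i,\ell})\Pr[\text{the opposing label is below }\ell]\pm O(\epsilon).
\]

We first show that the top labels are expensive. Suppose that, against $f$, value $98$ weakly prefers label $100$ to her own. Letting her alone switch gives an $f$-stable profile. It loses $\frac9{32}-O(\epsilon)>\epsilon$ in welfare, because she now beats value $99$. So we may assume that she prefers her own label, which wins with probability $\frac14$. This gives $98-\bar b_{1,100}\le\frac{98}4+O(\epsilon)$. Likewise, if value $97$ weakly prefers label $99$, then her switch is $f$-stable and loses $\frac3{64}-O(\epsilon)$. Otherwise $\frac12(97-\bar b_{2,99})\le\frac{97}8+O(\epsilon)$. We may thus assume that
\[
\bar b_{1,100}\ge73.5-O(\epsilon)\qquad\text{and}\qquad\bar b_{2,99}\ge72.75-O(\epsilon).
\]

Now let value $99$ use label $1$, and let value $100$ use label $0$ or label $2$ with equal probability. All other types use their own labels. Agent 2 then has label $1$ with probability $\frac78$, and agent 1 has label $0$ with probability $\frac5{16}$. Up to $O(\epsilon)$:
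\begin{itemize}
\item value $100$ earns at least $\frac12\cdot98\cdot\frac78>42$, while her own label would earn at most $26.5$;
\item value $99$ earns at least $98\cdot\frac5{16}>30$, while her own label would earn at most $26.25$.
\end{itemize}
So this profile is $f$-stable. With probability $\frac1{32}-O(\epsilon)$, value $100$ uses label $0$ and loses to value $1$. The welfare loss exceeds $\epsilon$.
\end{proof}

\subsection{The Number of Samples}

Theorem~\ref{thm:lbrate} is proved in Appendix~\ref{app:rate}. In its instance, agents 1 and 2 are complements who compete against agent 3. Near-optimal revenue forces the high types of agents 1 and 2 to be nearly indifferent to using the low label. If a fraction $\eta$ of each agent's high types do so, a high bid becomes less useful to the other agent, and the underbidding sustains itself. This costs revenue of order $\eta$, and the mechanism needs about $\eta^{-2}$ samples to notice it.

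We leave open the optimal dependence on $n$ and $m$, and whether all-pay mechanisms can be made near-optimal against no-regret agents by some route other than dominance.

\appendix

\section{Proof of Lemma~\ref{lem:continuity}}\label{app:continuity}

We use Kantorovich duality \citep[Theorem 5.10]{Vil09} in the following form. Given two probability measures on compact metric spaces and a continuous payoff $w$, there is a coupling $\pi$ that maximizes $\E_\pi[w]$. There are also continuous functions $u$ and $q$ with $u(v)+q(o)\ge w(v,o)$ everywhere, and with equality $\pi$-almost surely.

\begin{proof}
Take a BIC and individually rational mechanism for $F$, with interim rules $(y_i,p_i)$. Fix $i$ and let $\gamma_i=W_1(F_i,D_i)$. Let $\nu$ be the law of the option $o=(y_i(z),p_i(z))$ for $z\sim F_i$. Its support is a compact subset of $[0,1]^m\times[0,m]$. For $o=(y,p)$, let
\[
w(v,o)=\max\{0,\ v\cdot y-(1-\eta)p\}.
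\]
Apply duality to $D_i$ on $Q$ and $\nu$ on its support. Shift the potentials so that $\min q=0$, which also makes $u\ge0$.

The new mechanism treats a report $v$ of agent $i$ as follows. It draws $o=(y,p)$ from $\pi$ given $v$, and then draws $z$ from $F_i$ given $o$. It enters $z$ in the old mechanism on her behalf. If $w(v,o)>0$, she \emph{keeps} the resulting allocation and pays $(1-\eta)p+q(o)$. Otherwise her allocation is cancelled and she pays $q(o)$.

Under truthful reporting the entries have distribution $F$, so an agent who keeps option $(y,p)$ has expected allocation $y$. For almost every $v$, the truthful report earns $\E[w(v,o)-q(o)\mid v]=u(v)\ge0$. Any other report earns at most an average of $w(v,o)-q(o)\le u(v)$. So the new mechanism is BIC and individually rational for $D$.

Let $P=\E_\pi[p\cdot\mathbf 1_{\text{keep}}]$, so that agent $i$ pays at least $(1-\eta)P$. Let $V(v)$ be the maximum of $0$ and of $v\cdot y-p$ over the support of $\nu$. This function is $1$-Lipschitz, and $V(z)=z\cdot y_i(z)-p_i(z)$ for $F_i$-almost every $z$. Since $w(v,o)\le V(v)+\eta p\cdot\mathbf 1_{\text{keep}}$,
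\[
\E_\pi[w]\le\E_{D_i}[V]+\eta P\le\E_{F_i}[V]+\gamma_i+\eta P .
\]
On the other hand, $\pi$ is at least as good as the coupling that attains $W_1(F_i,D_i)$. Therefore
\[
\E_\pi[w]\ge\E_{F_i}[V]+\eta\,\E_{F_i}[p_i]-\gamma_i .
\]
Thus $P\ge\E_{F_i}[p_i]-2\gamma_i/\eta$. Summing over agents proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:lbrate}}\label{app:rate}

Agents 1 and 2 have value $2$ or $3$, and agent 3 has value $0$ or $5$, each with probability $\frac12$. The feasible sets are $\{3\}$ and the subsets of $\{1,2\}$.

Let $x^*(v)$ serve agent 3 if $v_3=5$ and $(v_1,v_2)\ne(3,3)$, and serve agents 1 and 2 otherwise. Assign virtual values $\phi(0)=0$, $\phi(2)=1$, $\phi(3)=3$, and $\phi(5)=5$. At every profile, $x^*(v)$ maximizes $\sum_i\phi(v_i)x_i$, and every other feasible set is worse by at least $1$. The expected maximum is $\frac{37}8$. The rule $x^*$ is monotone, and charging each winner the least value in her support that would win gives revenue $\frac{37}8$. So $\OPT\ge\frac{37}8$.

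\begin{proof}
Fix a safe $f$. By Lemma~\ref{lem:benchmark}, it suffices to find an $f$-stable profile with revenue at most $\frac{37}8-\epsilon$. All constants hidden in $O(\cdot)$ are absolute.

For $a\in[0,1]^2$, let $s^a$ be the profile in which value $3$ of agent $i\in\{1,2\}$ uses label $2$ with probability $a_i$, and otherwise every type uses her own label. Let $Y_i(\ell)$ and $P_i(\ell)$ be the expected allocation and payment of label $\ell$ under $s^a$, and let
\[
G_i(a)=\big[3Y_i(3)-P_i(3)\big]-\big[3Y_i(2)-P_i(2)\big].
\]
The profile $s^a$ is $f$-stable if $a_iG_i(a)\le0$ for $i=1,2$.

The functions $G_i$ are polynomials. Apply Brouwer's theorem to the projection of $a-G(a)$ onto $[0,1]^2$. It gives a point $a^*$ at which $a_i^*>0$ implies $G_i(a^*)\le0$, and $a_i^*<1$ implies $G_i(a^*)\ge0$. The profile $s^{a^*}$ is $f$-stable, so we may assume that its revenue exceeds $\frac{37}8-\epsilon$.

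\medskip\noindent\textbf{The allocation at $a^*$.}
Let $r_i=2Y_i(2)-P_i(2)$ be the utility of value $2$, which is nonnegative because $f$ is safe. Value $3$ uses the better of the two labels, so her utility is $Y_i(2)+r_i+G_i^+$, where $G_i^+=\max\{0,G_i(a^*)\}$. Agent 3 pays at most her value. Revenue is welfare minus utility, and so it is at most
\[
\E\Big[\sum_i\phi(v_i)x_i\Big]-\sum_{i=1,2}\big(r_i+\tfrac12G_i^+\big).
\]
It follows that $r_i\le\epsilon$, that $G_i^+\le2\epsilon$, and that $\Pr[x\ne x^*(v)]\le\epsilon$.

Consider the event that agent $i$ has label $2$, the other of agents 1 and 2 has value $3$, and agent 3 has value $5$. It occurs with $v_i=2$ with probability $\frac18$, and with $v_i=3$ with probability $a_i^*/8$. The allocation has the same law in both cases, but $x^*(v)$ differs. Hence $a_i^*\le8\epsilon$, and so $0\le G_i(a^*)\le2\epsilon$.

Let $\mathcal E$ be the event that the allocation differs from $x^*(\ell)$, where $\ell$ is the profile of real labels. The labels differ from the values with probability at most $8\epsilon$, so $\Pr_{a^*}[\mathcal E]\le9\epsilon$.

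\medskip\noindent\textbf{The prices.}
Consider any $a\in[0,\frac12]^2$ with $\Pr_a[\mathcal E]=O(\epsilon)$. Let $q_i=(1-a_i)/2$ be the probability that agent $i$ has label $3$, and let $i'$ be the other of agents 1 and 2. Each label has probability at least $\frac14$, and all prices used are at most $5$. Given an agent's label, her price is independent of the other labels. So, up to $O(\epsilon)$,
\begin{equation}\label{eq:ideal}
Y_i(2)=\tfrac12,\qquad Y_i(3)=\tfrac12(1+q_{i'}),\qquad P_i(\ell)=\bar b_{i,\ell}\,Y_i(\ell),
\end{equation}
and agent 3 pays at most $\frac52(1-q_1q_2)$.

Apply this at $a^*$, where $q_{i'}=\frac12-O(\epsilon)$. From $0\le r_i\le\epsilon$ we get $\bar b_{i,2}=2\pm O(\epsilon)$. From $0\le G_i(a^*)\le2\epsilon$ we then get $\bar b_{i,3}=\frac73\pm O(\epsilon)$.

\medskip\noindent\textbf{A shift that the samples do not reveal.}
Let $\eta=K\epsilon$ for a constant $K$ chosen below, and let $a=a^*+(\eta,\eta)$. Put $c=1/(16K^2)$, and take $\epsilon_0$ so small that $\eta\le\frac14$ and $8\epsilon\le\frac14$.

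Given the labels in all $T+1$ profiles, the law of the outcome does not depend on $a$. The likelihood ratio $Z$ of these labels, under $a$ against $a^*$, is a product of $2(T+1)$ independent factors. Each factor has mean $1$ under $a^*$ and lies in $[1-2\eta,1+\eta]$. Its logarithm therefore lies in $[-4\eta,4\eta]$ and has nonpositive mean. By Hoeffding's lemma, for every $\lambda\ge1$,
\[
\E_{a^*}[Z^\lambda]\le\exp\big(16(T+1)\lambda^2\eta^2\big).
\]
Take $\lambda=\ln(1/\epsilon)$. The bound on $T$ says that $16(T+1)\lambda\eta^2\le1$. By H\"older's inequality,
\[
\Pr\nolimits_a[\mathcal E]\le\E_{a^*}[Z^\lambda]^{1/\lambda}\,(9\epsilon)^{1-1/\lambda}\le9e^2\epsilon .
\]
So \eqref{eq:ideal} holds at $a$, with error terms that do not depend on $K$.

\medskip\noindent\textbf{The shifted profile is stable and loses revenue.}
At $a$ we have $q_i=q\pm O(\epsilon)$, where $q=(1-\eta)/2$. By \eqref{eq:ideal},
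\[
G_i(a)=\frac23\cdot\frac{1+q}2-\frac12\pm O(\epsilon)=-\frac\eta6\pm O(\epsilon).
\]
The revenue is at most
\[
2\Big[(1-q)+\frac73\cdot\frac{q(1+q)}2\Big]+\frac52(1-q^2)+O(\epsilon)
=\frac{37}8-\frac\eta{12}-\frac{\eta^2}{24}+O(\epsilon).
\]
Choose $K$ large enough that both $G_i(a)$ are negative and the revenue is at most $\frac{37}8-\epsilon$. Then $s^a$ is the required $f$-stable profile.
\end{proof}

\end{document}
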